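# A short proof of the convergence rate of simulated annealing and its Euler scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Zhou proved polynomial tail bounds for Langevin simulated annealing and its Euler discretization, using the Eyring–Kramers law for the log-Sobolev constant. We prove both bounds by one short argument from textbook facts. The main step compares the law of the process with a slowly rising multiple of the Gibbs density. The mass above this envelope decays with no error term from the cooling. The argument needs fewer hypotheses and gives the exact exponent.

## 1. The result

Let $f:\mathbb R^d\to[0,\infty)$ be smooth, with $f(m)=0$ for some point $m$. Its *critical depth* is
$$E_*=\sup_y\ \inf_\gamma\ \big(\max_\gamma f-f(y)\big),$$
where $y$ ranges over the local minimizers of $f$ and $\gamma$ over the continuous paths from $y$ to $m$.

Let $\tau_t>0$ be a locally integrable temperature schedule, and put $\beta_t=1/\tau_t$. For step sizes $\eta_k>0$, put $\Theta_k=\eta_0+\dots+\eta_k$. The annealing diffusion and its Euler scheme are
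$$dX_t=-\nabla f(X_t)\,dt+\sqrt{2\tau_t}\,dB_t,\qquad 
x_{k+1}=x_k-\eta_k\nabla f(x_k)+\sqrt{2\tau_{\Theta_k}\eta_k}\,Z_k .$$
Here $B$ is a Brownian motion, the $Z_k$ are independent standard Gaussian vectors, and both processes start from a law $\mu_0$. The hypotheses are:

- **(H1)** $\liminf_{|x|\to\infty}(|\nabla f|^2-\Delta f)/|x|^2>0$, and $\nabla^2f$ is bounded below.
- **(H2)** $\tau_t\sim E/\ln t$ and $\beta_t'=O(1/t)$ as $t\to\infty$, with $E>E_*$.
- **(H3)** $\int f\,d\mu_0<\infty$.
- **(H4)** (For the scheme only.) $\nabla f$ is $L$-Lipschitz, $\Theta_k\to\infty$, and $\eta_{k+1}\Theta_k^{a}\to0$ for some $a>E_*/E$.

**Theorem.** *Assume (H1)–(H3). For all $\delta,\varepsilon>0$ there is a constant $C$ such that*
$$\mathbb P(f(X_t)>\delta)\le C\,t^{-\delta/E+\varepsilon}\qquad(t\ge1).$$
*If (H4) also holds, then*
$$\mathbb P(f(x_k)>\delta)\le C\,\Theta_k^{-\delta/E+\varepsilon}\qquad(k\ge0).$$

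Throughout, constants may depend on all the data, including the schedules, but not on time.

### Previous results

Convergence under logarithmic cooling and the role of $E_*$ go back to [GH, CHS, HKS, Mi]. Márquez [Ma] obtained the rate for the diffusion when $\delta$ is small.

Tang and Zhou [TZ, Theorems 1 and 2] proved the two bounds above for all $\delta$, with $\delta/E$ replaced by
$$\min\Big\{\frac\delta E,\ \frac12\Big(1-\frac{E_*}E\Big)\Big\}.\tag{1}$$
See also the journal papers [TZ2, TWZ]. They assume (H1)–(H4) with $a=1$. They also assume nondegenerate critical points, a unique global minimizer, unique communicating saddles, a unique dominant barrier, all moments of $f$ under $\mu_0$, and one further step-size condition. Under these assumptions their critical depth equals $E_*$. **The theorem above therefore contains both of their theorems.**

Their proof is the only one I know in this generality. It imports the Eyring–Kramers law for the log-Sobolev constant [MS], a moment lemma from [Mi], the Otto–Villani theorem [OV], and a lemma from [VW]. It then runs one entropy argument for the diffusion and a second for the scheme.

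Two other works are close in method, but neither yields these theorems.

- Fournier and Tardif [FT] prove convergence of the diffusion under very weak growth conditions, without a rate.
- Wang and Zhu [WZ] obtain the exponent $\delta/E$ for the diffusion and for an implicit scheme. They assume radial dissipativity and a within-well relaxation estimate, which non-global traps can violate. They freeze the temperature on a final time interval, and their result on mixing across a barrier of height $H$ requires $E>3H/2$.

### What is new

The proof below treats both processes together. It uses no entropy, log-Sobolev inequality, transport inequality or saddle-point analysis, and it quotes no result on annealing or metastability. Apart from elementary inequalities, its inputs are:

- Itô's formula, Girsanov's theorem and the maximal inequality for nonnegative supermartingales;
- the unweighted Poincaré inequality on a Euclidean ball;
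- classical solvability of the uniformly parabolic Fokker–Planck equation on a flat torus, with coefficients smooth in space and Lipschitz in time [Fr, Ch. 1].

The main simplification is Lemma 3, in which cooling contributes only a term of favourable sign. This also removes the second term of (1). Section 6, which is not needed for the theorem, shows that the exponent $\delta/E$ is exact. This answers the question in [TZ] of whether (1) is optimal.

Several ideas are borrowed. The path argument in Lemma 2 is a crude form of the one in [HKS]. Localization to a torus comes from [FMT, FT]. Testing an equation against a positive part is Stampacchia's truncation method. Girsanov's theorem is used for discretization errors in [DT, CE+], and on a final time interval in [WZ].

### One equation for both processes

For the scheme, put $t_0=0$ and $t_{k+1}=\Theta_k$, and call these the *grid times*. For $t\in[t_k,t_{k+1})$ put $\underline t=t_k$ and $\sigma_t=\tau_{t_{k+1}}$. For the diffusion, every time is a grid time, $\underline t=t$ and $\sigma_t=\tau_t$. Both processes are then given by
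$$dX_t=-\nabla f(X_{\underline t})\,dt+\sqrt{2\sigma_t}\,dB_t,$$
with $x_k=X_{t_k}$ for the scheme. Since $\Theta_k\sim t_k$, it suffices to prove that
$$\mathbb P(f(X_T)>\delta)\le T^{-\delta/E+o(1)}\quad\text{as }T\to\infty\text{ along grid times.}\tag{2}$$
Decreasing $a$ if necessary, we assume $E_*/E<a<1$. For the diffusion, fix any such $a$.

## 2. The process stays in a compact set

By (H1), $|\nabla f|^2-\Delta f\ge |x|^2/C-C$ and $\Delta f\ge-C$. Taylor's formula for $f(0)$ about $x$ gives
$$f(x)\le x\cdot\nabla f(x)+C(1+|x|^2).\tag{3}$$
Hence
$$\Delta f\le|\nabla f|^2+C,\qquad |x|^2+f\le C(1+|\nabla f|^2),\qquad |x|^2\le C(1+f).\tag{4}$$
For the last inequality, let $y$ minimize $f(y)+|y-x|^2$. Then $|\nabla f(y)|^2=4|y-x|^2\le4f(x)$, and we apply the middle inequality at $y$.

**Lemma 1.** *For every $K>0$ there is $M$ such that*
$$\mathbb P\big(f(X_t)\ge M\text{ for some grid time }t\ge T\big)=O(T^{-K}).$$

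*Proof.* There are arbitrarily large grid times $r$ with $\mathbb Ef(X_r)<\infty$. For the scheme this is clear, since $\mathbb E|x_0|^2<\infty$ by (4) and $\nabla f$ is Lipschitz. For the diffusion, (3) bounds the drift of $|X_t|^2$ by $-2f(X_t)+C(1+\tau_t+|X_t|^2)$. Stopping and Gronwall's lemma then show that $X$ does not explode and that $\int_0^n\mathbb Ef(X_t)\,dt<\infty$ for all $n$.

By (4), fix $c\in(0,1]$ with $cf\le\frac12(1+|\nabla f|^2)$. Take $r$ as above and so large that, from time $r$ on, $e^{-ct}\ln t$ decreases, $\tau_t\le2E/\ln t\le\frac18$, and the steps of the scheme are at most $\min(1,\frac1{4L})$. For an integer $s\ge r+1$ and $t\in[r,s]$, put
$$\lambda_t=\frac{\ln s}{16E}\,e^{-c(s-t)},\qquad V_t=\exp\big(\lambda_t(f(X_t)-R)\big).$$
Then $\lambda_t\le(\ln t)/(16E)$, so $\lambda_t\tau_t\le\frac18$. We claim that, for a large constant $R$ independent of $s$, the process $V$ is a supermartingale along grid times, conditionally on $X_r$.

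For the diffusion, Itô's formula and (4) show that the drift of $V$ is
$$\lambda_tV_t\big[c(f-R)-(1-\lambda_t\tau_t)|\nabla f|^2+\tau_t\Delta f\big]\le\lambda_tV_t\,(C-cR)\le0 .$$

For the scheme, write $g=\nabla f(x_k)$, $\eta=\eta_k$, $\tau=\tau_{t_{k+1}}$ and $\lambda=\lambda_{t_{k+1}}$. Taylor's formula gives
$$f(x_{k+1})\le f(x_k)-\tfrac34\eta|g|^2+\xi,\qquad \xi=\sqrt{2\tau\eta}\,g\cdot Z_k+2L\tau\eta|Z_k|^2 .$$
By Cauchy–Schwarz,
$$\mathbb E[e^{\lambda\xi}\mid x_k]\le e^{2\lambda^2\tau\eta|g|^2}(1-8L\lambda\tau\eta)^{-d/4}\le e^{\lambda\eta(|g|^2/4+C)} .$$
So, once $R\ge2C/c$,
$$\ln\mathbb E[V_{t_{k+1}}\mid x_k]\le\lambda\big[(1-c\eta)f(x_k)+C\eta-R\big]\le\lambda e^{-c\eta}(f(x_k)-R)=\ln V_{t_k}.$$
This proves the claim.

By Markov's inequality, $V_r\le e$ outside an event of probability at most $\lambda_r\mathbb Ef(X_r)\le Ce^{-cs}\ln s$. For $M>R$, the maximal inequality therefore gives
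$$\mathbb P\big(f(X_t)\ge M\text{ for some grid time }t\in[s-1,s]\big)\le Ce^{-cs}\ln s+e\,s^{-e^{-c}(M-R)/(16E)} .$$
Take $M$ large and sum over the integers $s\ge T$. ∎

## 3. A Poincaré inequality on a torus

Fix $M>\delta$ as in Lemma 1, with $K=\delta/E+1$. Choose a smooth $\phi$ with $0\le\phi'\le1$ that is the identity on $[0,M]$ and constant on $[M+1,\infty)$. Take a closed cube whose interior contains the compact set $\{f\le M+1\}$. Let $F$ be the periodic extension of $\phi\circ f$ from this cube.

Then $F$ is smooth, and $F=f$ on $\{f<M\}$. Also $F\le\phi\circ f$ everywhere, because $\phi\circ f$ takes its maximal value outside the cube. We regard $F$ also as a function on the corresponding torus $\mathbb T$. Let $\nu_b$ be the probability measure on $\mathbb T$ with density proportional to $e^{-bF}$.

**Lemma 2.** *For every $H>E_*$ there is $C$ such that, for all $b>0$ and all Lipschitz $u$ on $\mathbb T$,*
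$$\nu_b(u=0)\int u^2\,d\nu_b\le Ce^{bH}\int|\nabla u|^2\,d\nu_b .$$

*Proof.* Fix $H'\in(E_*,H)$ and a point $x$ of the cube. The component of $\{f<f(x)+H'\}$ containing $x$ is bounded, open and path connected. The minimum of $f$ over its closure is attained at an interior point $y$, which is a local minimizer with $f(y)\le f(x)$. By the definition of $E_*$, the component therefore contains $m$. So there is a path from $x$ to $m$ along which
$$F\le\phi\circ f\le\phi(f(x)+H')\le F(x)+H' .$$

Let $U_z\subset\mathbb T$ be the open ball about $z$ of a fixed small radius, chosen so that $F$ oscillates by at most $(H-H')/2$ on each such ball. Link $U_x$ to $U_m$ by a finite chain of overlapping balls $U_z$ centred on the path. Their union $G$ satisfies $\sup_GF\le\inf_{U_x}F+H$.

Let $u_U$ be the Lebesgue mean of $u$ on a ball $U$. The Poincaré inequality states that $\|u-u_U\|_{L^2(U)}\le C\|\nabla u\|_{L^2(U)}$. Restricting to the overlap of consecutive balls $U,U'$ gives $|u_U-u_{U'}|\le C_x\|\nabla u\|_{L^2(G)}$. With $\bar u=u_{U_m}$, summing along the chain gives $\int_{U_x}(u-\bar u)^2\le C_x\int_G|\nabla u|^2$. Inserting the weights,
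$$\int_{U_x}(u-\bar u)^2\,d\nu_b\le C_xe^{bH}\int|\nabla u|^2\,d\nu_b .$$
Finitely many balls $U_x$ cover $\mathbb T$, so
$$I:=\int(u-\bar u)^2d\nu_b\le Ce^{bH}\int|\nabla u|^2d\nu_b.$$
To conclude, note that $\int u^2d\nu_b\le2I+2\bar u^2$ and $\nu_b(u=0)\,\bar u^2\le I$. ∎

## 4. A rising Gibbs envelope

Let $T$ be a large grid time, and let $S$ be the last grid time not exceeding $T-T^a$. Put $S'=S+1/T$ and $\ell=T-S\sim T^a$. Uniformly on $[S,T]$,
$$e^{\beta_t}=T^{1/E+o(1)},\qquad\sigma_t\sim E/\ln T .$$
On $[S,T]$ consider the reference equation
$$dY_t=-\mathbf 1_{\{t\ge S'\}}\,\sigma_t\beta_t\nabla F(Y_t)\,dt+\sqrt{2\sigma_t}\,dW_t ,\tag{5}$$
where $W$ is a Brownian motion. The short driftless phase serves to smooth the initial law.

**Lemma 3.** *Uniformly in the law of $Y_S$, a solution of (5) satisfies $F(Y_T)>\delta$ with probability at most $T^{-\delta/E+o(1)}$.*

*Proof.* Fix $\varepsilon>0$ and $H\in(E_*,aE)$. By (H2), choose $\alpha$ with $|\beta_t'|\max F\le\alpha/t$ for large $t$. Define the envelope
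$$w_t=T^{\varepsilon}\,(t/T)^{\alpha}\,e^{-\beta_tF}\quad\text{on }\mathbb T .$$
For large $T$ and $t\in[S,T]$, it satisfies
$$\partial_tw_t\ge0,\qquad\int w_t\ge2 .$$
The first property follows from the choice of $\alpha$. The second holds because $w_t\ge T^{\varepsilon/2+o(1)}$ on the nonempty open set $\{F<\varepsilon E/2\}$.

Let $\rho_t$ be the density of $Y_t$ on $\mathbb T$. At time $S'$ it is a convolution with a Gaussian of variance at least $T^{-2}$, so it is smooth and bounded by $CT^d$. After $S'$ it solves
$$\partial_t\rho=\sigma_t\nabla\cdot(\nabla\rho+\beta_t\rho\nabla F)=\sigma_t\nabla\cdot\big(w\,\nabla(\rho/w)\big).$$
The solution is continuous, and is classical between the finitely many jumps of $\sigma$.

Measure the excess of $\rho$ over the envelope by
$$u=(\rho/w-1)_+,\qquad D(t)=\int u_t^2\,w_t .$$
Since $w$ increases in time,
$$\partial_t(u^2w)=2u\,\partial_t\rho-(u^2+2u)\,\partial_tw\le2u\,\partial_t\rho .$$
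Since $\int_{\{u>0\}}w\le\int\rho=1\le\frac12\int w$, we have $\nu_{\beta_t}(u_t=0)\ge\frac12$. Integration by parts and Lemma 2 now give, for almost every $t\in[S',T]$,
$$D'(t)\le-2\sigma_t\int|\nabla u_t|^2w_t\le-\frac{\sigma_t}{C}e^{-H\beta_t}D(t)= -T^{-H/E+o(1)}D(t).\tag{6}$$

Initially, $D(S')\le\max\rho_{S'}/\min w_{S'}\le T^C$. Hence $D(T)\le T^C\exp(-T^{a-H/E+o(1)})$, which decays faster than every power of $T$. Since $\rho\le w+uw$, Cauchy–Schwarz gives
$$\int_{\{F>\delta\}}\rho_T\le\int_{\{F>\delta\}}w_T+\Big(D(T)\int w_T\Big)^{1/2}\le T^{\varepsilon-\delta/E+o(1)} .$$
As $\varepsilon$ is arbitrary, the lemma follows. ∎

## 5. Proof of the theorem

On $[S,T]$, define $Y$ by
$$Y_S=X_S,\qquad dY_t=-\nabla F(Y_{\underline t})\,dt+\sqrt{2\sigma_t}\,dB_t ,$$
and let $A=\{F(Y_T)>\delta\}$. If $f(X_t)<M$ at all grid times in $[S,T]$, then $X$ solves the same equation. In that case $Y_T=X_T$ and $F(Y_T)=f(X_T)$. By Lemma 1,
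$$\mathbb P(f(X_T)>\delta)=\mathbb P(A)+O(T^{-\delta/E-1}).\tag{7}$$

One change of measure turns $Y$ into a solution of (5). Put
$$v_t=\frac{\nabla F(Y_{\underline t})-\mathbf 1_{\{t\ge S'\}}\sigma_t\beta_t\nabla F(Y_t)}{\sqrt{2\sigma_t}},$$
$$N=\int_S^Tv_t\cdot dB_t,\qquad J=\int_S^T|v_t|^2dt,\qquad\Lambda=e^{N-J/2}.$$
The process $v$ is bounded. By Girsanov's theorem, $dW_t=dB_t-v_t\,dt$ defines a Brownian motion under $d\mathbb Q=\Lambda\,d\mathbb P$, and $Y$ solves (5). Lemma 3 gives
$$\mathbb Q(A)\le T^{-\delta/E+o(1)} .$$

It remains to bound the cost of this change. Let $h$ be the largest step in $[S,T]$, with $h=0$ for the diffusion. By (H4), $\ell h\to0$. By (H2) and the equation for $Y$,
$$|1-\sigma_t\beta_t|\le Ch,\qquad|Y_t-Y_{\underline t}|\le Ch+\sqrt{2\sigma_t}\,|B_t-B_{\underline t}| .$$
Since $\nabla F$ is bounded and Lipschitz, and $S'-S=1/T$,
$$J\le C\Big(\frac1T+\ell h^2\Big)\ln T+C\int_S^T|B_t-B_{\underline t}|^2\,dt .$$
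The first term tends to $0$. For each fixed $p>0$, Jensen's inequality in $t$ gives
$$\mathbb Ee^{pJ}\le\frac{e^{o(1)}}{\ell}\int_S^T\mathbb E\,e^{pC\ell|B_t-B_{\underline t}|^2}dt\le e^{o(1)}(1-2pC\ell h)^{-d/2}\longrightarrow1 .$$
For real $q$ we have $\Lambda^{2q}=e^{2qN-2q^2J}\,e^{(2q^2-q)J}$, and the first factor has mean one. So Cauchy–Schwarz gives, for each fixed real $q$ and large $T$,
$$\mathbb E\Lambda^q\le\big(\mathbb Ee^{(2q^2-q)J}\big)^{1/2}\le2 .\tag{8}$$

For each fixed $q>0$, Hölder's inequality now yields
$$\mathbb P(A)\le\mathbb Q(A)^{\frac q{q+1}}\big(\mathbb E\Lambda^{-q}\big)^{\frac1{q+1}}\le T^{-\frac q{q+1}\frac\delta E+o(1)} .$$
Since $q$ is arbitrary, this and (7) prove (2). The theorem is proved for both processes. ∎

## 6. Complement: the exponent is exact

**Proposition.** *Under the hypotheses of the theorem, for every $\delta>0$,*
$$\mathbb P(f(X_t)>\delta)=t^{-\delta/E+o(1)},\qquad\mathbb P(f(x_k)>\delta)=\Theta_k^{-\delta/E+o(1)} .$$

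*Proof.* We add a falling envelope. Keep the notation of Lemma 3 for $Y$ under $\mathbb Q$, and take $\varepsilon<a-H/E$. Put
$$\tilde w_t=T^{-\varepsilon}(T/t)^\alpha e^{-\beta_tF},\qquad\tilde u=(1-\rho/\tilde w)_+,\qquad\tilde D=\int\tilde u^2\tilde w .$$
Then $\partial_t\tilde w\le0$ and $\tilde D\le\int\tilde w=o(1)$.

On the second half of $[S',T]$, (6) gives $\int uw=o(1)$ uniformly. Also
$$1=\int\rho\le\int\tilde w+\int_{\{\tilde u=0\}}w+\int uw .$$
Since $\int w\le CT^\varepsilon$, it follows that $\nu_{\beta_t}(\tilde u_t=0)\ge T^{-\varepsilon}/C$ on that half. As $0\le\tilde u\le1$,
$$\partial_t(\tilde u^2\tilde w)=-2\tilde u\,\partial_t\rho+(2\tilde u-\tilde u^2)\,\partial_t\tilde w\le-2\tilde u\,\partial_t\rho .$$
As in (6), we get $\tilde D'\le-T^{-H/E-\varepsilon+o(1)}\tilde D$ on that half. So $\tilde D(T)$ decays faster than every power of $T$.

The open set $\{\delta<F<\delta+\varepsilon\}$ is nonempty because $M>\delta$. Integrating $\rho_T\ge\tilde w_T-\tilde u_T\tilde w_T$ over it gives
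$$\mathbb Q(A)\ge T^{-\varepsilon-(\delta+\varepsilon)/E+o(1)} .$$
By Hölder's inequality and (8), $\mathbb Q(A)\le2\,\mathbb P(A)^{q/(q+1)}$ for each fixed $q>0$ and large $T$. Since $\varepsilon$ can be taken arbitrarily small and $q$ arbitrarily large, (7) gives the lower bound. ∎
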